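# The Oblique Parameter $T$ of the CP-Violating Two-Higgs Doublet Model at Two Loops

Claude

*Autonomous unpublished manuscript*

## Abstract

The Two-Higgs Doublet Model (2HDM) can violate custodial symmetry through its scalar potential, and the oblique parameter $T$ therefore restricts its spectrum. For the general CP-violating model $T$ has been known at one loop. The two-loop correction has been known only with CP conservation and exact Higgs alignment. We remove both restrictions. In the limit of vanishing gauge couplings, we derive the complete two-loop contribution of the scalar self-couplings and the top-quark Yukawa couplings, for arbitrary masses, mixing angles and phases. The result is basis-independent, reduces to dilogarithms, and holds for any number of doublets.

In the decoupling limit we evaluate the scalar contribution in terms of pole masses. The one-loop result is rescaled, and a new term appears that is controlled by a positive-definite quadratic form in $Z_6$ and $Z_7$. As a consequence, $T$ can be negative when the charged Higgs boson is the heaviest scalar. We give the corresponding two-loop limit on the splitting between the charged and neutral Higgs masses.

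## 1 Introduction

The parameter $T$ [1] measures the departure from $m_W=m_Z\cos\theta_W$ caused by new particles. O'Neil [2] computed it at one loop in the basis-independent CP-violating 2HDM and found numerically that it limits the amount by which $m_{H^\pm}$ can exceed the heaviest neutral mass. That analysis was developed in refs. [3, 4]. One-loop formulae for CP-violating and multi-doublet models are also given in refs. [5, 6].

The one-loop formula depends only on masses and mixing angles. It does not contain $Z_7$, although the phase of $Z_7$ enters the conditions for custodial symmetry [2, 3]. Moreover, a large mass splitting requires large quartic couplings, so the next order can matter where the bound is saturated.

The leading two-loop terms of the Standard Model (SM) were obtained in refs. [7, 8]. For the 2HDM, the most complete calculation is that of Hessenberger and Hollik [9], applied in ref. [10]. It includes the scalar and top Yukawa couplings, but assumes CP conservation and alignment ($Z_6=0$). Away from alignment, Born, Greljo and Thomsen [11] obtained the two-loop logarithms for a heavy doublet coupled to the top quark. A real singlet was treated at two loops in ref. [12]. We know of no complete two-loop result with misalignment or CP violation.

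In this paper we supply that result. Section 2 fixes the notation. Section 3 presents the general formula, eqs. (9)–(14). Section 4 examines special limits, including the explicit decoupling formula, eq. (17). Section 5 treats the mass splitting. The derivations are given in the appendices.

## 2 The CP-Violating Two-Higgs Doublet Model

### 2.1 The Higgs Basis

We use the notation of ref. [2]. In the Higgs basis, $\langle H_1^0\rangle=v/\sqrt2$, $\langle H_2^0\rangle=0$, and

$$
\begin{aligned}
\mathcal V={}&Y_1H_1^\dagger H_1+Y_2H_2^\dagger H_2+\tfrac12Z_1(H_1^\dagger H_1)^2+\tfrac12Z_2(H_2^\dagger H_2)^2+Z_3(H_1^\dagger H_1)(H_2^\dagger H_2)+Z_4|H_1^\dagger H_2|^2\\
&+\Big\{Y_3H_1^\dagger H_2+\tfrac12Z_5(H_1^\dagger H_2)^2+\big[Z_6H_1^\dagger H_1+Z_7H_2^\dagger H_2\big]H_1^\dagger H_2+{\rm h.c.}\Big\}.
\end{aligned}\tag{1}
$$

We absorb the angle $\theta_{23}$ of ref. [2] into $H_2$. Thus $Z_5$ and $Z_{6,7}$ stand for the invariants $Z_5e^{-2i\theta_{23}}$ and $Z_{6,7}e^{-i\theta_{23}}$. The neutral mass eigenstates are defined by

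$$H_a^0=\frac1{\sqrt2}\Big(v\,\delta_{a1}+\sum_{k=1}^4q_{ka}h_k\Big),$$

where the $q_{ka}$ are invariant, $h_4=G^0$, $q_{41}=i$ and $q_{42}=0$. We write $M\equiv m_{H^\pm}$.

With $\widetilde H_a=i\sigma^2H_a^*\equiv(\xi_a,\eta_a)$, the top-quark interaction is

$$-\mathcal L_Y=\overline Q_L\,y_a\widetilde H_a\,t_R+{\rm h.c.},\qquad y=(y_t,\rho_t),\qquad m=y_tv/\sqrt2 .\tag{2}$$

The coupling $\rho_t$ is complex and arbitrary. All other Yukawa couplings are set to zero, and $N_c=3$.

Let $\phi_i$ be the real mass eigenfields, including the massless Goldstone bosons, and let $x_i$ be their squared masses. We need the following couplings:

- $\lambda_{ijl}$ and $\lambda_{ijln}$, the third and fourth derivatives of $\mathcal V$;
- $u_i$ and $w_i$, defined by $y_a\xi_a=m+u_i\phi_i$ and $y_a\eta_a=w_i\phi_i$;
- the real antisymmetric matrices $\theta^1,\theta^3$ that represent $\widetilde H_a\to i\sigma^{1,3}\widetilde H_a$.

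### 2.2 Propagators and Self-Energies

Momenta are Euclidean, and $p=k-q$ throughout. We define

$$\kappa=\frac1{16\pi^2},\quad \int_k=\int\!\frac{d^dk}{(2\pi)^d},\quad G_x(p)=\frac1{p^2+x},\quad t_k=G_{m^2}(k),\quad b_k=G_0(k),$$

and $G={\rm diag}(G_{x_i})$. The scalar propagators can also be arranged as matrices in Higgs flavor space:

$$
\mathsf N_{ab}=\langle\xi_a\xi_b^*\rangle=\tfrac12\sum_kq_{ka}^*q_{kb}G_{m_k^2},\qquad
\mathsf P_{ab}=\langle\xi_a\xi_b\rangle=\tfrac12\sum_kq_{ka}^*q_{kb}^*G_{m_k^2},\qquad
\mathsf C=\langle\eta\eta^\dagger\rangle={\rm diag}(G_0,G_{M^2}).\tag{3}
$$

These matrices always carry momentum $p$. Their contractions with the Yukawa couplings are $\langle X\rangle\equiv y^TXy^*$ and $\langle X\rangle'\equiv{\rm Re}\,y^TXy$.

We renormalize in the $\overline{\rm MS}$ scheme at the scale $\mu$, and $R$ denotes $\overline{\rm MS}$ subtraction of an integral. The vacuum is the minimum of the loop-corrected potential. The one-loop functions are

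$$J(x)=x\Big(\ln\frac x{\mu^2}-1\Big),\qquad B(s;x,y)=-\int_0^1dz\,\ln\frac{zx+(1-z)y+z(1-z)s}{\mu^2}.$$

The scalar self-energy is

$$
\begin{aligned}
\Sigma_{ij}(p^2)={}&\delta Y_{ij}+\frac\kappa2\sum_l\lambda_{ijll}J(x_l)-\frac\kappa2\sum_{l,n}\lambda_{iln}\lambda_{jln}B(p^2;x_l,x_n)\\
&-4N_cR\!\int_k\Big\{\big[k\!\cdot\!q\,{\rm Re}(u_iu_j^*)-m^2{\rm Re}(u_iu_j)\big]t_kt_q+k\!\cdot\!q\,{\rm Re}(w_iw_j^*)\,b_kt_q\Big\}.
\end{aligned}\tag{4}
$$

Here $\delta Y$ is the shift of $Y_1$ and $Y_3$ from their tree-level values. By Goldstone's theorem, it is fixed by $\Sigma_{ij}(0)=0$ whenever $j$ is a Goldstone boson.

The kinetic terms of $t_L$, $b_L$ and $t_R$ are multiplied by $1+f_t$, $1+f_b$ and $1+f_R$. The real part of the top mass term is multiplied by $1+f_m$. These functions are

$$
\begin{aligned}
k^2f_t&=R\!\int_qk\!\cdot\!q\,t_q\langle\mathsf N\rangle, & k^2f_b&=R\!\int_qk\!\cdot\!q\,t_q\langle\mathsf C\rangle,\\
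k^2f_R&=R\!\int_qk\!\cdot\!q\,\big[t_q\langle\mathsf N\rangle+b_q\langle\mathsf C\rangle\big], & f_m&=-\int_qt_q\langle\mathsf P\rangle'.
\end{aligned}\tag{5}
$$

The top pole mass is $m_t^2=m^2\,{\rm Re}(1+2f_m-f_t-f_R)$, evaluated at $k^2=-m^2$.

## 3 The Parameter $T$

### 3.1 The Gaugeless Limit

Following ref. [8], we treat the gauge bosons as external sources. Introduce a constant background through $D_\mu=\partial_\mu+iA_\mu\sigma$ on the doublets, with $\sigma=\sigma^1$ or $\sigma^3$. The vacuum energy density changes by $\frac12K(\sigma)A^2$. This is the helicity modulus of statistical mechanics [13].

A constant photon field is pure gauge, so $m_W^2=\frac14g^2K(\sigma^1)$ and $m_Z^2=\frac14(g^2+g'^2)K(\sigma^3)$. Let $\Delta$ denote a quantity evaluated for $\sigma^1$ minus the same quantity for $\sigma^3$. Since $K(\sigma^1)=1/(\sqrt2G_F)$,

$$1-\frac1\rho=\sqrt2G_F\,\Delta K,\qquad \alpha T\equiv\sqrt2G_F\,(\Delta K-\Delta K_{\rm SM}).\tag{6}$$

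### 3.2 The One-Loop Result

At one loop,

$$
\Delta K^{(1)}=\int_pp^2\Big\{{\rm tr}\big[(\mathsf N-\mathsf C)^2-\mathsf P\mathsf P^\dagger\big]+N_c(t_p-b_p)^2\Big\}.\tag{7}
$$

The fermion term equals $N_c\kappa m^2$; integral representations of this kind appear in ref. [14]. The scalar term is evaluated using

$$\int_pp^2(G_x-G_y)^2=2\kappa F(x,y),\qquad F(x,y)=\frac{x+y}2-\frac{xy}{x-y}\ln\frac xy .$$

It equals

$$\kappa\sum_{k=1}^3q_{k1}^2\big[F(M^2,m_i^2)+F(M^2,m_j^2)-F(m_i^2,m_j^2)\big],\qquad\{i,j,k\}=\{1,2,3\},\tag{8}$$

which is the $g'\to0$ limit of the known result [2, 6]. The one-loop terms that vanish with $g'$ can be added from those references.

### 3.3 The Two-Loop Result

The calculation in Appendix A gives

$$\boxed{\ \Delta K^{(2)}=K_S+K_V+K_F+K_Y\ }\tag{9}$$

The two self-energy insertions are

$$K_S=-\int_pp^2\,\Delta\,{\rm Tr}\big[\theta G\theta\,G\Sigma G\big],\tag{10}$$

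$$K_F=2N_c\int_kk^2(t_k-b_k)\Big\{b_kf_b-t_k^2\big[k^2f_t+m^2(2f_m-f_R)\big]\Big\}.\tag{11}$$

The scalar vertex correction, with all indices summed, is

$$K_V=-\frac{\kappa^2}4\,\lambda_{ijl}\lambda_{i'j'l}\;\Delta\big[\theta_{ii'}\theta_{jj'}\big]\;W(x_i,x_{i'};x_j,x_{j'};x_l),\tag{12}$$

$$W(a,b;c,d;e)=\frac{w(a,c,e)-w(a,d,e)-w(b,c,e)+w(b,d,e)}{(a-b)(c-d)},\qquad w(x,y,z)=(z-x-y)I(x,y,z)-J(x)J(y).$$

The function $I$ is the two-loop vacuum integral, given in eq. (A5). Coincident masses are understood as limits.

The Yukawa vertex correction is

$$K_Y=2N_c\,R\!\int_k\!\int_q\sum_{r=1}^5\mathcal Y_r+N_c\kappa^2m^2\big(y_t^2+|\rho_t|^2\big),\tag{13}$$

$$
\begin{aligned}
\mathcal Y_1&=m^2k^2\,t_q^2\big[t_k^2\langle\mathsf N\rangle-b_k^2\langle\mathsf C\rangle\big],\\
\mathcal Y_2&=m^2\,k\!\cdot\!q\;t_k^2t_q^2\,\langle\mathsf P\rangle',\\
\mathcal Y_3&=-m^2\,k\!\cdot\!p\;t_q^2\big[t_k\langle\mathsf N^2-\mathsf P\mathsf P^\dagger\rangle-b_k\langle\mathsf C^2\rangle\big],\\
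\mathcal Y_4&=(2\,k\!\cdot\!p\;k\!\cdot\!q-k^2\,p\!\cdot\!q)\,t_q\,\big\langle(t_k\mathsf N-b_k\mathsf C)^2-t_k^2\,\mathsf P\mathsf P^\dagger\big\rangle,\\
\mathcal Y_5&=2m^2\,k\!\cdot\!p\;t_kb_kt_q\,\langle\mathsf C\mathsf P\rangle'.
\end{aligned}\tag{14}
$$

Each of the four terms in eq. (9) is finite, and each reduces to $I$ and $J$ by partial fractions (Appendix A.4). Only invariant masses and couplings appear. The derivation does not use the number of doublets, so the result holds for any number once the matrices in eq. (3) and the vector $y$ are enlarged.

## 4 Special Limits

### 4.1 The Standard Model

For one doublet, let $x_t=G_Fm_t^2/(8\sqrt2\pi^2)$. Appendix C shows that our formula gives

$$
1-\frac1\rho=3x_t\Big[1+x_t\,\rho^{(2)}\Big],\qquad
\rho^{(2)}=\begin{cases}19-2\pi^2, & m_h=0,\\[2pt] \frac32\ln^2\frac{m_h^2}{m_t^2}-\frac{27}2\ln\frac{m_h^2}{m_t^2}+\mathcal O(1), & m_h\gg m_t.\end{cases}\tag{15}
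$$

These are the results of refs. [7, 8]. Together they test all five terms of eq. (14).

### 4.2 A Heavy Doublet Coupled to the Top Quark

Take $Z_4=Z_5=0$, with $Z_6$ and $\rho_t$ real, and let $M\gg m_t$. Define $C_{HD}$ by $\alpha T=-\frac12v^2C_{HD}$. The leading logarithms of the structures $y_t^3\rho_tZ_6$ and $y_t^4\rho_t^2$ are (Appendix C)

$$C_{HD}\supset\frac{\kappa^2}{M^2}\Big[18\,y_t^3\rho_tZ_6\ln\frac M{m_t}+24\,y_t^4\rho_t^2\ln^2\frac M{m_t}\Big].\tag{16}$$

Both coefficients agree with eq. (22) of ref. [11], which was obtained by renormalization-group methods. The first one tests terms that are absent in the alignment limit.

### 4.3 The Decoupling Limit

Let $M\gg v$ with the $Z_i$ fixed, and set $\rho_t=0$. In this limit ${\rm Im}\,Z_5\to0$ in our phase convention [2]. Define the splittings of the pole masses and the logarithm

$$\Delta_2=m_2^2-M^2,\qquad\Delta_3=m_3^2-M^2,\qquad L=\ln(M^2/m_1^2).$$

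At tree level, $\Delta_{2,3}=\frac12(Z_4\pm Z_5)v^2$. To leading order in $v/M$, and with $v^2=1/(\sqrt2G_F)$, Appendix B gives

$$
\boxed{\ \alpha T=\frac{\kappa\,\mathcal R\,\Delta_2\Delta_3}{3v^2M^2}+\frac{\kappa^2}{6M^2}\Big[\Delta_3\,\mathcal Q({\rm Re}\,Z_6,{\rm Re}\,Z_7)+\Delta_2\,\mathcal Q({\rm Im}\,Z_6,{\rm Im}\,Z_7)\Big]\ }\tag{17}
$$

where

$$\mathcal R=1+\kappa\big[18Z_3+9Z_4-Z_1\big(L+\tfrac23\big)\big],\tag{18}$$

$$
\begin{aligned}
\mathcal Q(x,y)&=(2\pi^2+3)\,x^2+12(2-c_0)\,xy+\Big(\frac{35}3+\frac{20c_0}3-\frac{10\pi}{\sqrt3}\Big)y^2\\
&\simeq22.74\,x^2-4.13\,xy+9.15\,y^2 ,
\end{aligned}\tag{19}
$$

and $c_0=\frac4{\sqrt3}{\rm Cl}_2(\frac\pi3)\simeq2.3439$. The form $\mathcal Q$ is positive definite.

Dropping the two-loop terms recovers the decoupling formula of ref. [2]. They need not be small: for $Z_3=4$ and $Z_4=-3$, $\mathcal R\simeq1.28$. At moderate $M$, the one-loop term should be taken from eq. (8), since its power corrections can be comparable to the two-loop terms.

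### 4.4 The Custodial Limit

If the potential is custodially symmetric, a symmetry of the vacuum rotates $\theta^1$ into $\theta^3$. The purely scalar terms of eq. (9) then vanish.

Degeneracy of the masses is not sufficient for this. For $\Delta_3=0$ and $\Delta_2\neq0$, eq. (17) becomes

$$\alpha T=\frac{\kappa^2\Delta_2}{6M^2}\,\mathcal Q({\rm Im}\,Z_6,{\rm Im}\,Z_7).\tag{20}$$

This vanishes if and only if ${\rm Im}\,Z_6={\rm Im}\,Z_7=0$, which are the remaining conditions for custodial symmetry [2, 3]. Otherwise it has the sign of $\Delta_2$. No choice of the relative phase of $Z_6$ and $Z_7$ produces a cancellation at this order. A nonzero two-loop term for degenerate masses was observed in ref. [9] for the aligned CP-conserving model.

## 5 The Charged–Neutral Mass Splitting

Suppose that $H^\pm$ is the heaviest scalar and that $h_3$ is the heaviest neutral one.

At one loop, each bracket in eq. (8), multiplied by $\kappa$, equals $\int_pp^2(G_{m_i^2}-G_{M^2})(G_{m_j^2}-G_{M^2})$. Each bracket is therefore at least $2F(M^2,m_3^2)$. Since the logarithmic mean exceeds the geometric mean, $2F(M^2,m_3^2)\ge(M-m_3)^2$. Hence in the gaugeless limit, for all mixing angles,

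$$\alpha T^{(1)}\ge\kappa\,(M-m_3)^2/v^2\ge0 .$$

This positivity is lost at two loops. Let $\delta_k=-\Delta_k$, so that $\delta_2\ge\delta_3\ge0$, and define

$$\epsilon_R=\tfrac12\kappa v^2\mathcal Q({\rm Re}\,Z_6,{\rm Re}\,Z_7),\qquad\epsilon_I=\tfrac12\kappa v^2\mathcal Q({\rm Im}\,Z_6,{\rm Im}\,Z_7),\qquad\epsilon=\epsilon_R+\epsilon_I .$$

Then eq. (17) reads

$$48\pi^2v^2M^2\,\alpha T=\mathcal R\,\delta_2\delta_3-\epsilon_R\delta_3-\epsilon_I\delta_2 ,$$

which is negative for small $\delta_3$ whenever $\epsilon_I\delta_2>0$.

Assume $\mathcal R>0$, as perturbativity requires. If $\mathcal R\delta_3>\epsilon_I$, the right-hand side increases with $\delta_2$, so it is at least $\mathcal R\delta_3^2-\epsilon\delta_3$. Otherwise $\delta_3\le\epsilon/\mathcal R$. In both cases, using $M-m_3\simeq\delta_3/2M$, a limit $T\le T_{\max}$ with $T_{\max}\geq0$ implies

$$
m_{H^\pm}-m_3\le\frac1{\mathcal R}\left[\frac{\epsilon}{4M}+\sqrt{\frac{\epsilon^2}{16M^2}+12\pi^2v^2\,\mathcal R\,\alpha T_{\max}}\;\right].\tag{21}
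$$

This holds to the accuracy of eq. (17), with equality when $m_2=m_3$ and $T=T_{\max}>0$. The one-loop limit is $2\pi v\sqrt{3\alpha T_{\max}}$. It is tightened when $\mathcal R>1$ and relaxed by any nonzero $Z_6$ or $Z_7$.

## 6 Conclusion

We have obtained the two-loop scalar and top-Yukawa contribution to $T$ without assuming CP conservation, alignment or a discrete symmetry. In the decoupling limit the scalar contribution takes the form of eq. (17), which determines how $Z_6$, $Z_7$ and their phases modify the limit on the mass splitting.

The calculation omits two-loop terms involving the gauge couplings, as well as the remaining Yukawa couplings. It does not improve $S$ or $U$. The aligned CP-conserving case of our formula overlaps with ref. [9]; our checks are analytic, and we have not compared with the numerical results of that work.

## Appendix A: Calculation of $T$ at Two Loops

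### A.1 Propagators in the Background Field

The inverse scalar propagator is $(p-iA\theta)^2+{\rm diag}(x_i)$, with $\theta^2=-1$. Its inverse has the first- and second-order terms

$$G^{(1)}=2i\,p\!\cdot\!A\;G\theta G,\qquad G^{(2)}=-A^2G^2-4(p\!\cdot\!A)^2\,G\theta G\theta G .\tag{A1}$$

The term $-A^2G^2$ drops out of $\Delta$. In the doublet components, $G^{(1)}$ is $-2p\cdot A$ times the following:

- for $\sigma^3$: $\ \langle\xi\xi^\dagger\rangle=\mathsf N^2-\mathsf P\mathsf P^\dagger$, $\ \langle\eta\eta^\dagger\rangle=-\mathsf C^2$, $\ \langle\xi\xi^T\rangle=\mathsf N\mathsf P-(\mathsf N\mathsf P)^T$;
- for $\sigma^1$: $\ \langle\xi\eta^\dagger\rangle=\mathsf N\mathsf C$, $\ \langle\eta\xi^\dagger\rangle=\mathsf C\mathsf N$, $\ \langle\eta\xi^T\rangle=\mathsf C\mathsf P$.

For the quarks, let $g={\rm diag}(t_k,b_k)$ in isospin space, and write $\hat k=\gamma\cdot k$. Through first order,

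$$
\begin{aligned}
S^{LL}&=-i\hat k\,g+i\hat k\hat A\hat k\;g\sigma g,\\
S^{RR}&=-i\hat k\,t_k-im^2\hat A\,\sigma_{tt}\,t_k^2,\\
S^{LR}_f&=m\,t_k\,\delta_{ft}-m\,\hat k\hat A\;g_f\sigma_{ft}\,t_k .
\end{aligned}\tag{A2}
$$

Chiral traces are normalized to ${\rm Tr}\,1=2$. No Levi-Civita tensor survives, because only three independent vectors occur.

Expanding the one-loop determinants gives

$$\Delta K^{(1)}=\frac2d\int_pp^2\,\Delta{\rm Tr}[\theta G\theta G]+2N_c\,\frac{2-d}d\int_kk^2\,\Delta{\rm tr}[\sigma g\sigma g].\tag{A3}$$

Both integrals converge, and eq. (7) follows.

### A.2 The Two-Loop Vacuum Graphs

There are three graphs. With $\Xi_f=y_a(\widetilde H_a)_f$ and connected propagators,

$$
\begin{aligned}
V^{(2)}={}&\tfrac18\lambda_{ijln}\int_kG_{ij}\int_qG_{ln}-\tfrac1{12}\lambda_{ijl}\lambda_{i'j'l'}\int_k\!\int_qG_{ii'}(k)\,G_{jj'}(-q)\,G_{ll'}(-p)\\
&+N_c\int_k\!\int_q\Big\{{\rm Tr}\big[S^{RR}(q)S^{LL}_{f'f}(k)\big]\langle\Xi_f\Xi_{f'}^*\rangle_p+{\rm Re}\,{\rm Tr}\big[S^{LR}_f(k)S^{LR}_{f'}(q)\big]\langle\Xi_f\Xi_{f'}\rangle_p^*\Big\}.
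\end{aligned}\tag{A4}
$$

All propagators here are taken in the background field. Counterterms and $\delta Y$ must be added. The shift of the vacuum induced by $A$ affects the energy only at order $A^4$.

At order $A^2$, either one line is taken to second order, or two lines are taken to first order.

**One line at second order.** The rest of the graph is then the self-energy of that line. These terms are the first variation of eq. (A3). For the scalars $\delta G=-G\Sigma G$, which gives eq. (10). For the quarks, inverting the corrected kinetic operator gives

$$\delta t_k=-t_k^2\big[k^2f_t+m^2(2f_m-f_R)\big],\qquad\delta b_k=-b_kf_b ,$$

and eq. (11) follows.

**Two scalar lines at first order.** The first graph does not contribute, since $\int G^{(1)}=0$. The second has three equivalent pairs of lines and gives eq. (12), with

$$\kappa^2W(a,b;c,d;e)=R\!\int_k\!\int_q2k\!\cdot\!q\;G_a(k)G_b(k)\,G_c(q)G_d(q)\,G_e(p).$$

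Partial fractions and $2k\cdot q=k^2+q^2-p^2$ give the stated form of $W$.

**Two lines of the Yukawa graph at first order.** Averaging over the direction of $A$ gives $A^2/d$ times the factors below.

| Term | First-order lines | Generator | Factor |
|---|---|---|---|
| $\mathcal Y_1$ | $RR$, $LL$ | $\sigma^3$ | $2(2-d)\,m^2k^2$ |
| $\mathcal Y_2$ | $LR$, $LR$ | $\sigma^3$ | $2(2-d)\,m^2\,k\cdot q$ |
| $\mathcal Y_3$ | $RR$, scalar | $\sigma^3$ | $4m^2\,k\cdot p$ |
| $\mathcal Y_4$ | $LL$, scalar | both | $-4(2\,k\cdot p\;k\cdot q-k^2\,p\cdot q)$ |
| $\mathcal Y_5$ | $LR$, scalar (twice) | $\sigma^1$ | $8m^2\,k\cdot p$ |

The $\sigma^3$ counterpart of $\mathcal Y_5$ vanishes because $\mathsf N\mathsf P-(\mathsf N\mathsf P)^T$ is antisymmetric. Multiplying by $2N_c/d$ and by the propagators of section A.1, and taking $\Delta$, gives eq. (14).

### A.3 Renormalization

The operation $\Delta$ annihilates the SU(2)-invariant leading terms of $G$ and $\Sigma$ at large momentum. With renormalized self-energies, $K_S$ and $K_F$ therefore converge in the ultraviolet. The condition on $\delta Y$ makes $K_S$ infrared finite.

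$K_V$ has no subdivergence. Its overall divergence is quadratic in the vacuum expectation value (vev). It cannot carry isospin two, and so it cancels in $\Delta$.

The subdivergences of $\mathcal Y_1$ and $\mathcal Y_3$ cancel between $\mathsf N$ and $\mathsf C$, and $\mathcal Y_2$ and $\mathcal Y_5$ converge. We may set $d=4$ in the prefactors of all these terms.

The term $\mathcal Y_4$ has two subdivergences, which are removed by the wave-function counterterms in the currents. The one at fixed $p$ is subtracted correctly by $R$.

At fixed $k$, the counterterm subtracts the tensor pole

$$\int_q\frac{p_\mu q_\nu}{q^2p^4}\to-\frac{\kappa\,\delta_{\mu\nu}}{4\varepsilon},\qquad d=4-2\varepsilon .$$

Contraction with $2k_\mu k_\nu-k^2\delta_{\mu\nu}$ gives $(2-d)k^2$, whereas $R$ acting on the contracted integrand uses $-2k^2$. The difference is

$$2N_c\cdot\frac\kappa2\,y^\dagger y\int_kk^2(t_k-b_k)^2=N_c\kappa^2m^2\,y^\dagger y .$$

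This is the last term of eq. (13).

### A.4 Reduction to Dilogarithms

Express all scalar products through $k^2$, $q^2$ and $p^2$, and take partial fractions in each variable. Terms with fewer than two propagators vanish. The others are, up to permutations of the three momenta,

$$
\begin{aligned}
R\!\iint G_x(k)G_y(q)G_z(p)&=\kappa^2I(x,y,z),\\
R\!\iint G_x(k)G_y(q)\,\{1,\;p^2\}&=\kappa^2J(x)J(y)\,\{1,\;-x-y\}.
\end{aligned}
$$

Repeated propagators are obtained by differentiation, with massless limits taken at the end. For $x,y\le z$ and $\mu=1$, the function $I$ is [15]

$$
\begin{aligned}
I(x,y,z)={}&\tfrac12(x-y-z)\ln y\ln z+\tfrac12(y-x-z)\ln x\ln z+\tfrac12(z-x-y)\ln x\ln y\\
&+2x\ln x+2y\ln y+2z\ln z-\tfrac52(x+y+z)\\
&-\tfrac r2\Big[2\ln r_+\ln r_--\ln\tfrac xz\ln\tfrac yz-2{\rm Li}_2(r_+)-2{\rm Li}_2(r_-)+\tfrac{\pi^2}3\Big],
\end{aligned}\tag{A5}
$$

where $r^2=x^2+y^2+z^2-2xy-2xz-2yz$ and $r_\pm=[z\pm(x-y)-r]/2z$.

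## Appendix B: The Decoupling Limit

### B.1 Reduction to Real Couplings

For $\rho_t=0$, the top quark couples to the heavy states only through mixing. Its non-standard contributions are of order $1/M^4$ and can be dropped.

At order $v^4/M^2$, the two-loop term is a cubic polynomial in the $Z_i$, with coefficients that may contain $L$. Take $Z_5$ real and write $Z_\pm=Z_4\pm Z_5$. Three field redefinitions constrain the polynomial:

- $H_2\to-H_2$ forces $Z_6$ and $Z_7$ to appear in pairs.
- Complex conjugation forbids products of a real part and an imaginary part.
- $H_2\to iH_2$ exchanges $Z_+$ with $Z_-$, and real parts with imaginary parts.

It is therefore sufficient to compute with real $Z_6$ and $Z_7$.

Represent $H_1$ and $H_2$ by real four-vectors $\varphi=(v+h,\varphi_r)$ and $\chi=(\chi_0,\chi_r)$, with $r=1,2,3$. The quartic potential is

$$\tfrac18Z_1(\varphi^2)^2+\tfrac18Z_2(\chi^2)^2+\tfrac14Z_3\varphi^2\chi^2+\tfrac14Z_+(\varphi\!\cdot\!\chi)^2+\tfrac14Z_-(\varphi\!\cdot\!\Omega\chi)^2+\tfrac12(Z_6\varphi^2+Z_7\chi^2)\,\varphi\!\cdot\!\chi ,\tag{B1}$$

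where $\varphi\cdot\Omega\chi=\varphi_0\chi_3-\varphi_3\chi_0+\varphi_1\chi_2-\varphi_2\chi_1$, and $\Omega$ commutes with the SU(2) generators. The nonzero cubic couplings, in units of $v$, are:

| Fields | $\lambda/v$ |
|---|---|
| $hhh$; $h\varphi_r\varphi_r$ | $3Z_1$; $Z_1$ |
| $hh\chi_0$; $h\varphi_r\chi_r$; $\chi_0\varphi_r\varphi_r$ | $3Z_6$; $Z_6$; $Z_6$ |
| $h\chi_0\chi_0$; $h\chi_r\chi_r$ | $Z_3+Z_+$; $Z_3+Z_-\delta_{r3}$ |
| $\chi_0\varphi_r\chi_r$ | $\frac12(Z_+-Z_-\delta_{r3})$ |
| $\chi_3\varphi_1\chi_2$; $\chi_3\varphi_2\chi_1$ | $\frac12Z_-$; $-\frac12Z_-$ |
| $\chi_0\chi_0\chi_0$; $\chi_0\chi_r\chi_r$ | $3Z_7$; $Z_7$ |

### B.2 The Self-Energy Insertion

Let $G_E$ and $G_O$ be the $2\times2$ propagators of $(h,\chi_0)$ and $(\varphi_3,\chi_3)$. The scalar integrand of eq. (7) is then ${\rm tr}[(G_E-\mathsf C)(G_O-\mathsf C)]$.

At order $v^2$, define $G_E^{-1}-\mathsf C^{-1}=v^2\mathcal E$ and $G_O^{-1}-\mathsf C^{-1}=v^2\mathcal O$, including the self-energies. The self-energy of order $v^0$ is absorbed into the pole mass $M$. Set $\mu=M=1$ and $s=p^2$, and write $B_{xy}=B(s;x,y)$. Equation (4) and the table give

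$$
\begin{aligned}
\mathcal E_{22}&=\tfrac12Z_+-\kappa\Big[\tfrac12Z_+Z_1(1+L)+2Z_6Z_7+5Z_6^2B_{00}+5Z_7^2B_{11}+Z_+\big(2Z_3+\tfrac32Z_+-\tfrac12Z_-\big)B_{01}\Big],\\
\mathcal O_{22}&=\tfrac12Z_--\kappa\Big[\tfrac12Z_-Z_1(1+L)+Z_-\big(2Z_3+\tfrac32Z_--\tfrac12Z_+\big)B_{01}\Big],\\
\mathcal O_{12}&=-\tfrac12\kappa Z_-\big[Z_6(B_{01}-1)-Z_7B_{11}\big],\qquad
\mathcal O_{11}=\tfrac12\kappa Z_+Z_-B_{11}.
\end{aligned}\tag{B2}
$$

The terms without $B$ in the first two lines come from the quartic-vertex loops. The constants in the last line follow from $\mathcal O_{1a}(0)=0$. The entries $\mathcal E_{11}=Z_1$ and $\mathcal E_{12}=Z_6$ are needed only at tree level. Thus

$$
\Delta K^{(1)}+K_S=\frac{\kappa v^4}{M^2}\int_0^\infty\!ds\left[\frac{s^2\,\mathcal E_{22}\mathcal O_{22}}{(1+s)^4}+\frac{2Z_6\,\mathcal O_{12}}{(1+s)^2}+\frac{Z_1\,\mathcal O_{11}}{s(s+m_1^2)}\right].\tag{B3}
$$

Denote by a bar the average with weight $3s^2/(1+s)^4$. The required values are

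| | $B_{00}$ | $B_{01}$ | $B_{11}$ |
|---|---|---|---|
| average | $\frac12$ | $-\frac14$ | $\frac56-\frac23c_0$ |
| real part at $s=-1$ | $2$ | $2$ | $2-\pi/\sqrt3$ |

together with

$$\int\!ds\,\frac{B_{01}-1}{(1+s)^2}=1-\frac{\pi^2}6,\qquad\int\!ds\,\frac{B_{11}}{(1+s)^2}=2-c_0,\qquad\int\!ds\,\frac{B_{11}}{s(s+m_1^2)}\to-\frac16\Big(L+\frac83\Big).\tag{B4}$$

The entries involving $B_{00}=2-\ln s$ and $B_{01}=2-(1+1/s)\ln(1+s)$ are elementary.

For $B_{11}$, let $\beta_n=\int ds\,B_{11}/(1+s)^n$ and $u=z(1-z)$. Direct integration gives $\beta_2=\int_0^1dz\,u\ln u/(1-u)=2-c_0$. Integrating the equation $s(s+4)B_{11}'=-2B_{11}-s$ by parts gives $6\beta_3=4\beta_2+1$ and $9\beta_4=5\beta_2+\frac32$. Then $\overline B_{11}=3(\beta_2-2\beta_3+\beta_4)$. The last integral in eq. (B4) follows from $\int_0^1u\,dz=\frac16$ and $\int_0^1u\ln u\,dz=-\frac5{18}$.

The pole splittings are $\Delta_2=v^2\,{\rm Re}\,\mathcal E_{22}(-1)$ and $\Delta_3=v^2\,{\rm Re}\,\mathcal O_{22}(-1)$. Therefore

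$$
\overline{\mathcal E_{22}\mathcal O_{22}}=\frac{\Delta_2\Delta_3}{v^4}+\kappa\Big\{\tfrac94Z_+Z_-(2Z_3+Z_4)+\tfrac52Z_-\Big[\tfrac32Z_6^2+\Big(\tfrac76-\tfrac\pi{\sqrt3}+\tfrac23c_0\Big)Z_7^2\Big]\Big\}.\tag{B5}
$$

### B.3 The Vertex Correction

At order $v^4$, $K_V$ has one vev at each cubic vertex and two in a mass insertion. In position space, a propagator of the unbroken theory with displacement $\ell$ depends on $A$ only through the factor $e^{-A\cdot\ell\,\theta}$.

By eq. (B1), the four-vector indices form closed loops and two open chains that end on vevs. A chain of net displacement $\ell$ contributes $\langle\varphi\rangle^Te^{-A\cdot\ell\,\theta}\Omega^n\langle\varphi\rangle$. Only the product of the terms linear in $A$ from both chains distinguishes $\theta^1$ from $\theta^3$. Hence $\Delta$ is proportional to $\ell_1\cdot\ell_2$, and $K_V$ retains the part of this product whose two factors lie on different lines of the graph.

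Let $x$ be the separation of the cubic vertices. There are four cases.

1. The two vevs of the insertion are contracted with each other. That chain has $\ell=0$.
2. The insertion cuts a closed loop. The resulting chain has $\ell=0$, and the other chain lies on the third line.
3. The insertion cuts a chain that occupies a single line. Nothing is retained.
4. The insertion cuts a chain that traverses all three lines, with displacements $x,-x,x$. Let $e,e'$ be the two pieces of the cut line. A cut on an outer line retains $e\cdot(x-x)=0$. A cut on the middle line retains $(x+e)\cdot(x+e')-e\cdot e'$, which vanishes because $e+e'=-x$.

Since $K_V=0$ for $Z_-=0$ by custodial symmetry, only terms containing $Z_-$ need be considered. These are infrared finite, and so vanish by the argument above, unless the insertion is $m_1^2$.

In that remaining case both vertices are of the type $\varphi\chi\chi$, and we keep the light propagator unexpanded. In position space,

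$$W(a,b;c,d;e)=\frac1{2\kappa^2}\int d^4x\;x^2\,\overline G_{ab}\,\overline G_{cd}\,G_e ,$$

where $\overline G_{ab}$ is the average of $G_z$ over $z\in[a,b]$. This follows from $G_aG_b=\overline{G_z^2}$ and $2k_\mu G_z^2=-\partial G_z/\partial k_\mu$ in momentum space.

The coupling sums in eq. (12), in units of $v^2$, are:

- for $h$ on the line without a generator: $\ 2[Z_3(2Z_3+Z_++Z_-)-(Z_3+Z_+)(Z_3+Z_-)-Z_3^2]=-2Z_+Z_-$;
- for $h$ sharing a line with a Goldstone boson: $\ 2[Z_+^2+Z_-^2-(Z_+-Z_-)^2]=4Z_+Z_-$.

From $G_z(x)-G_0(x)\simeq\kappa z\,[\ln(zx^2e^{2\gamma}/4)-1]$, we have

$$4\big(\overline G_{0,m_1^2}-G_0\big)-2\big(G_{m_1^2}-G_0\big)=-\kappa m_1^2 .$$

Using $\int d^4x\,x^2G_{M^2}^2=4\kappa/3M^2$, we obtain

$$K_V=\frac{\kappa^2v^4}{6M^2}\,Z_1Z_+Z_- .\tag{B6}$$

Adding eqs. (B3) and (B6), and restoring the imaginary parts as in section B.1, gives eqs. (17)–(19).

As a check, rewrite $\Delta_2\Delta_3$ in terms of $Z_+Z_-$ using eq. (B2). The total logarithm is then $1-3\kappa Z_1L$. This agrees with the one-loop running $dC_{HD}/d\ln\mu=6\kappa Z_1C_{HD}$ [16].

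## Appendix C: Evaluation of the Limits in Sections 4.1 and 4.2

We set $\mu=m=1$ and quote contributions to $\Delta K$ in units of $2N_cy_t^2\kappa^2m^2$.

### C.1 A Massless Higgs Boson

Here $\mathsf N=\mathsf C=1/p^2$ and $\mathsf P=0$, so $K_S$, $K_V$, $\mathcal Y_2$ and $\mathcal Y_5$ vanish. Define $\Lambda(z,s)=\ln[(1-z)(1+zs)]$. Integrating over $q$, with $s=k^2$, gives

$$
\begin{aligned}
K_F&:\ \int\frac{ds}{(1+s)^3}\Big[(1+3s)\int_0^1dz\,z\Lambda-s\big(1-\tfrac12\ln s\big)\Big]=-\frac34,\\
\mathcal Y_1&:\ -\int ds\,\frac{(1+2s)\ln(1+s)}{s(1+s)^2}=-1-\frac{\pi^2}6,\\
\mathcal Y_3&:\ \int\frac{ds}{1+s}\Big[\frac{\ln(1+s)}s-\frac1{1+s}\Big]=\frac{\pi^2}6-1,\\
\mathcal Y_4&:\ \int\frac{ds}{(1+s)^2}\int_0^1dz\,z\Big[\frac{zs}{1+zs}-\Lambda\Big]=\frac{11}2-\frac{\pi^2}2 .
\end{aligned}
$$

The last line includes the rational term of eq. (13). The sum is $\frac14(11-2\pi^2)$, which contributes $11-2\pi^2$ to $\rho^{(2)}$. Equation (5) gives $m^2=m_t^2(1+8x_t)$, so the total is $19-2\pi^2$.

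### C.2 A Heavy Higgs Boson

For one doublet, $\mathsf N=1/s+e/2$ and $\mathsf P=e/2$, where now $s=p^2$ and $e=G_{m_h^2}-1/s$. The dependence on $m_h$ has the form $\int ds\,e(s)\,\mathcal K(s)$. At large $s$, with $l=\ln s$, the contributions to $\mathcal K$ are:

| $K_F$ | $\mathcal Y_1$ | $\mathcal Y_2$ | $\mathcal Y_3$ | $\mathcal Y_4$ | $\mathcal Y_5$ | $K_S$ |
|---|---|---|---|---|---|---|
| $\frac l4-\frac58$ | $\frac l2$ | $\frac12$ | $1-l$ | $-\frac l2-\frac14$ | $1$ | $1$ |

They follow by partial fractions from

$$B(s;x,y)=2-l+\frac{x\ln x+y\ln y-(x+y)(1+l)}s+\frac{xy\,(2l-\ln xy)-\frac12(x^2+y^2)}{s^2}+\dots$$

Their sum is $\frac{21}8-\frac34l$. With $L_h=\ln(m_h^2/m_t^2)$, it contributes $\frac32L_h^2-\frac{21}2L_h$ to $\rho^{(2)}$. Conversion to the pole mass adds $-3L_h$, which completes eq. (15).

### C.3 A Heavy Doublet

Let $\delta=-\rho_tZ_6v^2/(y_tM^2)$ and $L_t=\ln(M^2/m_t^2)$. To first order in $Z_6$, the off-diagonal CP-even propagator replaces $e$ by $\delta\,M^2G_{M^2}/s$. The entries of the table above acquire the following weights:

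- $2$ for $K_F$, $\mathcal Y_1$ and $\mathcal Y_2$;
- $1+sG_{M^2}$ for $\mathcal Y_3$, $\mathcal Y_4$ and $\mathcal Y_5$;
- $2sG_{M^2}$ for $K_S$.

The resulting integral is

$$\delta\int\frac{ds}s\,M^2G_{M^2}\Big[\tfrac32+sG_{M^2}\big(\tfrac{15}4-\tfrac32l\big)\Big],$$

in which $L_t$ cancels. The pole mass gives $m^2=m_t^2(1+6x_t\,\delta\,L_t)$. Hence $\alpha T\supset18x_t^2\,\delta\,L_t$, which is the first term of eq. (16).

The double logarithm proportional to $\rho_t^2$ comes from $\mathcal Y_1$ in the region $k,q\ll M$. There $\langle\mathsf N\rangle$ and $\langle\mathsf C\rangle$ both contain the constant $\rho_t^2/M^2$, and the integral factorizes. It gives $\Delta K\supset-4N_c\kappa^2\rho_t^2m^4L_t^2/M^2$, which is the second term of eq. (16).

## References

[1] M. E. Peskin and T. Takeuchi, Phys. Rev. D **46** (1992) 381.

[2] D. A. O'Neil, *Phenomenology of the Basis-Independent CP-Violating Two-Higgs Doublet Model*, arXiv:0908.1363.

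[3] H. E. Haber and D. O'Neil, arXiv:1011.6188.

[4] G. Funk, D. O'Neil and R. M. Winters, arXiv:1110.3812.

[5] A. Pomarol and R. Vega, Nucl. Phys. B **413** (1994) 3.

[6] W. Grimus, L. Lavoura, O. M. Ogreid and P. Osland, arXiv:0711.4022 and arXiv:0802.4353.

[7] J. J. van der Bij and F. Hoogeveen, Nucl. Phys. B **283** (1987) 477.

[8] R. Barbieri, M. Beccaria, P. Ciafaloni, G. Curci and A. Viceré, arXiv:hep-ph/9205238.

[9] S. Hessenberger and W. Hollik, arXiv:1607.04610 and arXiv:2207.03845.

[10] H. Bahl, J. Braathen and G. Weiglein, arXiv:2204.05269.

[11] L. Born, A. Greljo and A. E. Thomsen, arXiv:2604.26817.

[12] U. Haisch, S. Martellini and B. A. Stefanek, arXiv:2611.15807.

[13] M. E. Fisher, M. N. Barber and D. Jasnow, Phys. Rev. A **8** (1973) 1111.

[14] A. Blumhofer and M. Lindner, arXiv:hep-ph/9304269.

[15] C. Ford, I. Jack and D. R. T. Jones, Nucl. Phys. B **387** (1992) 373; S. P. Martin, arXiv:hep-ph/0111209.

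[16] E. E. Jenkins, A. V. Manohar and M. Trott, arXiv:1308.2627.
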